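# A short proof of the bandwidth theorem for locally dense graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Staden and Treglown proved that every large locally dense $n$-vertex graph with minimum degree at least $(1/2+\eta)n$ contains every $n$-vertex graph of bounded degree and small linear bandwidth. We give a short proof whose only outside tool is Chernoff's inequality. It does not use the regularity lemma, the blow-up lemma, clique factors or powers of Hamilton cycles. The same proof gives the extension to inseparable graphs, with explicit constants that are not of tower type.

## 1. Introduction

An $n$-vertex graph $G=(V,E)$ is *$(\rho,d)$-dense* if every $X\subseteq V$ spans at least $d\binom{|X|}{2}-\rho n^2$ edges. It is *$\mu$-inseparable* if, for every $X\subseteq V$, there are at least $\mu|X||V\setminus X|$ edges between $X$ and $V\setminus X$. An $n$-vertex graph has *bandwidth at most $b$* if its vertices can be labelled $1,\dots,n$ so that $|x-y|\le b$ for every edge $xy$.

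**Theorem A** (Staden and Treglown [12]). *For all $\Delta\in\mathbb N$ and $d,\eta>0$ there are $\rho,\beta,n_0>0$ such that the following holds for all $n\ge n_0$. Every $(\rho,d)$-dense $n$-vertex graph with minimum degree at least $(1/2+\eta)n$ contains every $n$-vertex graph with maximum degree at most $\Delta$ and bandwidth at most $\beta n$.*

### Previous proofs

The proof in [12] follows the scheme of the bandwidth theorem of Böttcher, Schacht and Taraz [3]. It first proves the theorem for powers of Hamilton cycles and applies that case to the reduced graph of a regular partition. It then covers the exceptional vertices, balances a colouring of the graph to be embedded, adjusts the cluster sizes, and applies the blow-up lemma.

Ebsen, Maesaka, Reiher, Schacht and Schülke [5] weakened the degree condition to inseparability. Lang and Sanhueza-Matamala [9] recovered that result from a general embedding theorem. Both proofs also use the regularity and blow-up lemmas.

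A more recent approach to bandwidth problems finds spanning complete blow-ups of powers of cycles [10, 13]. The clusters there have at most logarithmic size, so this approach does not reach linear bandwidth.

### What is new

We give a direct, elementary proof of the following statement.

**Theorem B.** *For every integer $\Delta\ge1$ and every $0<d\le 1$ there is $\beta>0$ such that the following holds for all $n$. Every $(\beta,d)$-dense, $d$-inseparable $n$-vertex graph $G$ contains every $n$-vertex graph $H$ with maximum degree at most $\Delta$ and bandwidth at most $\beta n$. One can take $\beta\ge\exp\big(-(2/d)^{C\Delta}\big)$, where $C$ is an absolute constant.*

Without the bound on $\beta$, this is the theorem of [5]. The new contributions are the proof and the bound. The earlier proofs obtain $\beta$ from the regularity lemma, so their $1/\beta$ is of tower type.

Theorem B implies Theorem A. Suppose that $G$ has minimum degree at least $(1/2+\eta)n$. Each vertex on the smaller side of a cut has at least $\eta n$ neighbours on the other side, so $G$ is $\eta$-inseparable. Now apply Theorem B with $\min\{d,\eta,1\}$ in place of $d$, and take $\rho=\beta$.

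### The idea

We partition *all* of $V$ into boundedly many pieces, such that any two large subsets of the same piece have many edges between them. There are no exceptional vertices. The pieces have no partite structure, so $H$ need not be coloured or balanced. We just cut its bandwidth labelling into intervals whose lengths match the sizes of the pieces.

Small bandwidth then replaces most of the blow-up lemma. In a greedy embedding, each vertex is placed soon after its first neighbour, so its candidate images have no time to be used up. The plain greedy algorithm can therefore fill each piece almost completely. Each remaining vertex is inserted by one swap.

### Credits

Lemma 1 is a variant of a lemma of Graham, Rödl and Ruciński [6]. Lemma 4 adapts the greedy embedding of [4, 6]. Lemma 3 is a form of the known fact that a single regular pair can be found without the regularity lemma (see [7, 8]). The redistribution of vertices in Lemma 2 is a standard device.

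Lemma 5 uses the absorbing method of Rödl, Ruciński and Szemerédi [11], with swaps as in [1, 2] and randomly sampled cliques as in [12]. Our choice of pieces was suggested by an observation of Glock and Joos, recorded in [12]: by the blow-up lemma, such a piece contains all spanning graphs of bounded degree. We use none of these results as a black box.

## 2. Set-up

Fix $\Delta$ and $d$, and define

$$
\begin{aligned}
\delta&=\frac d{20}, &\alpha&=\frac{\delta^\Delta}{\Delta+2}, & c&=\delta\Big(\frac\alpha4\Big)^{2/(\alpha\delta)},\\
\kappa&=\frac{c}{6(\Delta+1)^4},\qquad &\gamma&=\frac\kappa5\Big(\frac c2\Big)^{\Delta+1}, &\varepsilon&=\alpha\gamma,\\
\theta&=\frac{\varepsilon\delta}2, &\lambda&=\Big(\frac\theta4\Big)^{\lceil1/\delta\rceil+1},\qquad &\beta&=\frac{\varepsilon\lambda^2}{8}.
\end{aligned}
$$

These constants decrease in the order listed. Also $c\le\delta^{\Delta+2}$ and $\varepsilon\le c/200$. Since $\alpha\ge\delta^{2\Delta}$, we have $\ln(1/c)\le\delta^{-O(\Delta)}$. Together with $\beta\ge c^{O(\Delta/\delta)}$, this gives the bound in Theorem B.

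Let $G=(V,E)$ and $H$ be as in Theorem B. If $\beta n<1$, then $H$ has no edges and there is nothing to prove. So assume $\beta n\ge1$. Then $\lambda n\ge1/\lambda\ge\varepsilon^{-4}$.

For nonempty $X,Y\subseteq V$, not necessarily disjoint, put
$$\operatorname{den}(X,Y)=\frac{|\{(x,y)\in X\times Y: xy\in E\}|}{|X||Y|}.$$
The hypotheses on $G$ give:

- **(G1)** If $|Z|\ge\lambda n$, then $\operatorname{den}(Z,Z)\ge d-d/|Z|-2\beta/\lambda^2\ge10\delta$.
- **(G2)** Every vertex has degree at least $d(n-1)\ge10\delta n$.

A pair $(A,B)$ of nonempty sets is *$(\xi,p)$-bi-dense* if $\operatorname{den}(X,Y)\ge p$ for all $X\subseteq A$ and $Y\subseteq B$ with $|X|\ge\xi|A|$ and $|Y|\ge\xi|B|$. A set $U$ is *$(\xi,p)$-bi-dense* if the pair $(U,U)$ is. We use two immediate facts.

- **(F1)** If $U$ is $(\xi,p)$-bi-dense, $Y\subseteq U$ and $|Y|\ge\xi|U|$, then fewer than $\xi|U|$ vertices of $U$ have fewer than $p|Y|$ neighbours in $Y$.
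- **(F2)** If $\operatorname{den}(X,Y)<p$, then at least half of the vertices of $Y$ have fewer than $2p|X|$ neighbours in $X$.

We write $N_U(S)$ for the set of vertices in $U$ that are adjacent to every vertex of $S$.

## 3. The structure of $G$

**Lemma 1.** *Every $W\subseteq V$ with $|W|\ge\theta n$ contains a $(\theta,4\delta)$-bi-dense set of size at least $2\lambda n$.*

*Proof.* Suppose not. Put $q=\lceil1/\delta\rceil$ and $s=\lceil\lambda n\rceil$. We construct sets $W=W_0\supseteq W_1\supseteq\dots\supseteq W_q$ with $|W_i|\ge\theta|W_{i-1}|/4$. We also construct $s$-element sets $X_i\subseteq W_{i-1}\setminus W_i$ such that each vertex of $W_i$ has fewer than $8\delta s$ neighbours in $X_i$.

Given $W_{i-1}$ with $i\le q$, we have
$$\theta|W_{i-1}|/4\ge(\theta/4)^q\,\theta n=4\lambda n\ge s.$$
In particular, $W_{i-1}$ is not $(\theta,4\delta)$-bi-dense. So it has subsets $X,Y$ of size at least $\theta|W_{i-1}|$ with $\operatorname{den}(X,Y)<4\delta$. Let $X_i$ consist of $s$ vertices of $X$ with the fewest neighbours in $Y$. Then $\operatorname{den}(X_i,Y)<4\delta$. Let $W_i$ be the set of vertices in $Y\setminus X_i$ with fewer than $8\delta s$ neighbours in $X_i$. By (F2), $|W_i|\ge|Y|/2-s\ge\theta|W_{i-1}|/4$, as required.

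The sets $X_i$ are disjoint, and $\operatorname{den}(X_i,X_j)<8\delta$ for $i\neq j$. Their union $Z$ therefore has $\operatorname{den}(Z,Z)\le1/q+8\delta\le9\delta$, contradicting (G1). ∎

**Lemma 2.** *There is a partition of $V$ into sets, called* pieces, *such that each piece $U$ is $(\varepsilon,\delta)$-bi-dense, has size at least $\lambda n$, and induces a graph of minimum degree at least $\delta|U|$.*

*Proof.* Repeated use of Lemma 1 gives disjoint $(\theta,4\delta)$-bi-dense sets $W_1,\dots,W_k$, each of size at least $2\lambda n$, that cover all but at most $\theta n$ vertices.

Say that a vertex *fits* $W_i$ if it has at least $4\delta|W_i|$ neighbours in $W_i$. Call a vertex *misplaced* unless it lies in a set $W_i$ that it fits. By (F1), at most $\theta|W_i|$ vertices of $W_i$ are misplaced. So at most $2\theta n$ vertices are misplaced in total.

Give $W_i$ the capacity $\lfloor\varepsilon|W_i|/4\rfloor\ge\varepsilon|W_i|/5$. By (G2), the sets that any given vertex fits have total size at least $(10\delta-4\delta-\theta)n\ge5\delta n$. Their total capacity is thus at least $\varepsilon\delta n=2\theta n$. We can therefore move the misplaced vertices, one at a time, to sets that they fit, with no set receiving more than its capacity. Fitting always refers to the original sets $W_i$.

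The resulting sets $U_i$ partition $V$ and satisfy
$$|W_i\setminus U_i|\le\theta|W_i|,\qquad |U_i\setminus W_i|\le\varepsilon|W_i|/4.$$
Hence $\lambda n\le|W_i|/2\le|U_i|\le2|W_i|$. Every vertex of $U_i$ fits $W_i$, so it has at least $(4\delta-\theta)|W_i|\ge\delta|U_i|$ neighbours in $U_i$.

Finally, if $X\subseteq U_i$ and $|X|\ge\varepsilon|U_i|$, then $|X\cap W_i|\ge|X|/2\ge\theta|W_i|$. Any two such sets $X,Y$ therefore satisfy
$$\operatorname{den}(X,Y)\ge\tfrac14\operatorname{den}(X\cap W_i,Y\cap W_i)\ge\delta.$$
So $U_i$ is $(\varepsilon,\delta)$-bi-dense. ∎

The next lemma lets us pass from one piece to another. Since $c$ is much larger than $\varepsilon$, the sets it provides are large enough for the bi-density of the pieces to apply to them.

**Lemma 3.** *If $\operatorname{den}(U,U')\ge4\delta$, then there is an $(\alpha/2,\delta)$-bi-dense pair $(A,B)$ with $A\subseteq U$, $B\subseteq U'$, $|A|\ge c|U|$ and $|B|\ge c|U'|$.*

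*Proof.* Start with $A=U$, and let $B$ be the set of vertices in $U'$ with at least $3\delta|U|$ neighbours in $U$. Then $|B|\ge\delta|U'|$.

While $(A,B)$ is not $(\alpha/2,\delta)$-bi-dense, take sets $X\subseteq A$ and $Y\subseteq B$ that witness this. Delete $X$ from $A$, and replace $B$ by the set of vertices in $Y$ with fewer than $2\delta|X|$ neighbours in $X$. By (F2), each step retains at least an $\alpha/4$ fraction of $B$. In particular, $B$ is never empty.

The deleted sets $X$ are disjoint. So each vertex of the current $B$ has at most $2\delta|U|$ neighbours in $U\setminus A$, and hence at least $\delta|U|$ in $A$. Thus $|A|\ge\delta|U|$ throughout, and each step deletes at least $\alpha\delta|U|/2$ vertices. The process stops after at most $2/(\alpha\delta)$ steps, with $|B|\ge c|U'|$. ∎

## 4. Greedy embedding and absorption

In the next lemma, $r(x)$ is a lower bound on the number of vertices in the list of $x$ that remain unused until $x$ is embedded.

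**Lemma 4.** *Let $w\ge1$ be an integer. Let $F$ be a graph of maximum degree at most $\Delta$, ordered so that adjacent vertices are at most $w$ positions apart. Suppose that each vertex $x$ of $F$ has a list $L(x)\subseteq V$ and a number $r(x)\ge w/\alpha$ such that:*

- **(L1)** *at most $|L(x)|-r(x)$ vertices before $x$ have a list that meets $L(x)$;*
- **(L2)** *for every edge $xy$ of $F$, we have $\operatorname{den}(X,Y)\ge\delta$ whenever $X\subseteq L(x)$, $Y\subseteq L(y)$, $|X|\ge\alpha r(x)$ and $|Y|\ge\alpha r(y)$.*

*Then there is an embedding $f$ of $F$ into $G$ with $f(x)\in L(x)$ for all $x$.*

*Proof.* Number the vertices $1,2,\dots$ in the given order. We embed $x$ at step $x$.

Just before step $\max\{1,y-w\}$, define the candidate set $C(y)$ to be the set of currently unused vertices in $L(y)$. At that moment no neighbour of $y$ has been embedded, and $|C(y)|\ge r(y)$ by (L1). Afterwards $C(y)$ changes only when a neighbour $x<y$ is embedded, and it is then replaced by $C(y)\cap N_G(f(x))$. We will choose $f(x)$ so that this retains at least a $\delta$ fraction of $C(y)$. Hence we always have
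$$|C(y)|\ge\delta^\Delta r(y)=(\Delta+2)\,\alpha r(y).$$

Consider step $x$. At most $w\le\alpha r(x)$ vertices of $C(x)$ have been used since $C(x)$ was defined. For each neighbour $y>x$, (L2) shows that fewer than $\alpha r(x)$ vertices of $C(x)$ have fewer than $\delta|C(y)|$ neighbours in $C(y)$. This excludes at most $(\Delta+1)\alpha r(x)<|C(x)|$ vertices in total. Let $f(x)$ be any other vertex of $C(x)$. ∎

**Lemma 5.** *Let $U$ be a piece and $m=|U|$. There are pairwise disjoint sets $R,K_1,\dots,K_a\subseteq U$ with $|R|+\gamma m\le a\le\kappa m$ such that:*

- **(A1)** *each $K_i$ is a clique on $\Delta$ vertices with $|N_U(K_i)|\ge cm$;*
- **(A2)** *every $a$-element set $Z$ with $R\subseteq Z\subseteq U$ can be enumerated as $z_1,\dots,z_a$ with $z_i\in N_U(K_i)$ for all $i$.*

*Proof.* Write $N$ for $N_U$. Call $S\subseteq U$ *rich* if $1\le|S|\le\Delta$ and $|N(S)|\ge cm$.

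A *request* is a pair $(v,S)$ with $v\in U$ and $S$ rich. There are at most $m^{\Delta+1}$ requests, and there is at least one because singletons are rich. A *switch* is a pair $(u,K)$ where $K$ is a rich clique on $\Delta$ vertices and $u\in N(K)$. It *serves* the request $(v,S)$ if $u\in N(S)$ and $v\in N(K)$.

Run $\lfloor\kappa m\rfloor$ rounds. In each round, draw $(y_0,\dots,y_\Delta)\in U^{\Delta+1}$ uniformly at random. Keep $(y_0,\{y_1,\dots,y_\Delta\})$ if it is a switch and shares no vertex with a switch kept earlier. The kept switches cover at most $(\Delta+1)\kappa m\le cm/4$ vertices.

Fix a request $(v,S)$, a round, and the outcome of all earlier rounds. We count favourable draws. Put $Y_0=N(v)$. For $j=0,\dots,\Delta$, choose $y_j$ from $N(S)$ if $j=0$, and from $Y_j$ if $j\geq1$. Require that $y_j$ lies in no kept switch, and that $Y_{j+1}=Y_j\cap N(y_j)$ has size at least $\delta|Y_j|$. Then $|Y_j|\ge\delta^{j+1}m\ge cm$ for all $j\le\Delta+1$. By (F1), there are at least
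$$cm-cm/4-\varepsilon m\ge cm/2$$
choices for each $y_j$.

The vertices $y_0,\dots,y_\Delta$ form a clique whose common neighbourhood contains $Y_{\Delta+1}$, and $y_1,\dots,y_\Delta$ are adjacent to $v$. So each such draw is kept and serves $(v,S)$. Thus each round yields a kept switch serving $(v,S)$ with conditional probability at least $(c/2)^{\Delta+1}$.

Put $t=\lceil\gamma m\rceil$. The number of kept switches serving $(v,S)$ stochastically dominates a binomial variable with mean $M\ge5\gamma m-1\ge4t$. By Chernoff's inequality, such a variable is at most $M/2$ with probability at most
$$e^{-M/8}\le e^{-\gamma m/2}<m^{-(\Delta+1)}.$$
The last step uses $m\ge\gamma^{-4}$, $\Delta+1\le1/(2\gamma)$ and $\ln m<\sqrt m$. So there is an outcome in which every request is served by at least $2t$ of the kept switches $(u_1,K_1),\dots,(u_a,K_a)$.

Put $R=\{u_{t+1},\dots,u_a\}$. Only (A2) remains to be checked. Write $Z\setminus R=\{v_1,\dots,v_t\}$. Each request $(v_j,K_j)$ with $j\le t$ is served by at least $t$ switches of index greater than $t$. So we can choose distinct indices $i(1),\dots,i(t)>t$ such that switch $i(j)$ serves $(v_j,K_j)$. Set
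$$z_j=u_{i(j)}\quad\text{and}\quad z_{i(j)}=v_j\qquad(1\le j\le t),$$
and set $z_i=u_i$ for all other $i$. ∎

## 5. Proof of Theorem B

**Step 1: cut $H$ into intervals.** Take the partition from Lemma 2. It has at most $1/\lambda$ pieces. Join two distinct pieces if the density between them is at least $4\delta$. The resulting graph is connected: otherwise the union $X$ of the pieces in one component would have $\operatorname{den}(X,V\setminus X)<4\delta<d$.

Traversing a spanning tree gives a walk $U_1,\dots,U_\ell$ that visits every piece, with $\ell\le2/\lambda$. For $j<\ell$, let $A_j\subseteq U_j$ and $B_j\subseteq U_{j+1}$ be given by Lemma 3. These sets may overlap for different $j$.

Identify $V(H)$ with $\{1,\dots,n\}$ so that $|x-y|\le b:=\lfloor\beta n\rfloor$ for every edge $xy$. Put $w=2\ell(b+1)$. Then
$$w\le8\beta n/\lambda=\varepsilon\lambda n\le\varepsilon|U|\le c|U|/200\qquad\text{for every piece }U.\tag{1}$$

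Cut $\{1,\dots,n\}$ into consecutive intervals $I_1,\dots,I_\ell$ so that, for each piece $U$, the lengths of the intervals $I_j$ with $U_j=U$ sum to $|U|$ and differ by at most one. Let $H_U$ be the union of these intervals, so $|H_U|=|U|$. We will map $H_U$ onto $U$.

Every interval has length at least $\lfloor\lambda n/\ell\rfloor\ge w/\ell>2b$. For $j<\ell$, the *$j$-th seam* consists of the last $b$ vertices of $I_j$ (its left half) and the first $b$ vertices of $I_{j+1}$ (its right half). The seams are disjoint. Every edge of $H$ either lies inside an interval or joins the two halves of a seam.

**Step 2: reorder $H$ so that the seams come early.** Define the *depth* of $x\in I_j$ as $\min\{x-\min I_j,\ \max I_j-x\}$. Each depth occurs at most $2\ell$ times. The depths of consecutive integers differ by at most $1$, so the depths of adjacent vertices differ by at most $b$.

Order $V(H)$ by increasing depth, breaking ties arbitrarily. From now on, "first" and "position" refer to this order. Adjacent vertices are at most $w$ positions apart, and all seam vertices are among the first $w$ vertices.

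**Step 3: prepare the absorption.** Do the following for each piece $U$. Put $m=|U|$, and take $R,K_1,\dots,K_a$ from Lemma 5.

At most $3w$ vertices have depth less than $3b$. So by (1), at least $cm/6$ of the first $\lfloor cm/5\rfloor$ vertices of $H_U$ have depth at least $3b$. A ball of radius $4$ in $H$ has at most $(\Delta+1)^4$ vertices, and $a(\Delta+1)^4\le cm/6$. Among these vertices we can therefore greedily choose *centres* $x_1,\dots,x_a$ at pairwise distance at least $5$ in $H$.

The balls of radius $2$ around the centres are disjoint. A vertex $y$ in the ball around $x_i$ has $|y-x_i|\le2b$, so it lies in the same interval as $x_i$ and in no seam. It is also at most $2w$ positions from $x_i$. By (1), it is therefore among the first $cm/4$ vertices of $H_U$.

Map each $N_H(x_i)$ injectively into $K_i$. Let $P_U$ consist of these images together with $R$. Then $|P_U|\le(\Delta+1)\kappa m\le cm/4$. Let $F_U$ be the set obtained from $H_U$ by removing the centres and their neighbours. We have
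$$|U\setminus P_U|-|F_U|=a-|R|\ge\gamma m.\tag{2}$$

**Step 4: embed greedily.** Let $F$ be the subgraph of $H$ induced by the union of the sets $F_U$, with the order from Step 2. Give some vertices $x\in F_U$ a *target*:
$$T(x)=\begin{cases}A_j&\text{if $x$ is in the left half of the $j$-th seam,}\\ B_j&\text{if $x$ is in the right half of the $j$-th seam,}\\ N_U(K_i)&\text{if $x$ is at distance $2$ from the centre $x_i$.}\end{cases}$$
These cases are mutually exclusive. In each case $T(x)\subseteq U$ and $|T(x)|\ge cm$, where $m=|U|$, and $x$ is among the first $cm/4$ vertices of $H_U$. For $x\in F_U$, set
$$\big(L(x),\,r(x)\big)=\begin{cases}\big(T(x)\setminus P_U,\ |T(x)|/2\big)&\text{if $x$ has a target,}\\ \big(U\setminus P_U,\ \gamma m\big)&\text{otherwise.}\end{cases}$$
In both cases $r(x)\ge\gamma m$, so $\alpha r(x)\ge\varepsilon m\ge w$ by (1). We check the other hypotheses of Lemma 4.

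*(L1).* Only vertices of $F_U$ have lists that meet $U$. If $x$ has no target, (L1) follows from (2). If $x$ has a target, then at most $cm/4$ vertices of $F_U$ precede it, while
$$|L(x)|-r(x)\ge|T(x)|/2-|P_U|\ge cm/4.$$

*(L2).* If the edge $xy$ lies inside an interval, then both lists lie in one piece $U$. Here (L2) holds because $U$ is $(\varepsilon,\delta)$-bi-dense and $\alpha r(x),\alpha r(y)\ge\varepsilon|U|$. Otherwise $xy$ joins the two halves of a seam, so its ends have targets $A_j$ and $B_j$ for some $j$. Here (L2) holds because $(A_j,B_j)$ is $(\alpha/2,\delta)$-bi-dense.

Lemma 4 now embeds $F$ into $G$, with each vertex in its list.

**Step 5: place the centres.** The maps from Steps 3 and 4 together are injective, since the lists avoid the sets $P_U$. They preserve the edges inside $N_H(x_i)$, because $K_i$ is a clique. They preserve the edges from $N_H(x_i)$ to $F$, because the ends of these edges in $F$ have target $N_U(K_i)$. So we have embedded all of $H$ except the centres.

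In each piece $U$, the set $Z$ of unused vertices has exactly $a$ elements and contains $R$. Enumerate it as in (A2), and map $x_i$ to $z_i$. All neighbours of $x_i$ were mapped into $K_i$, and $z_i$ is adjacent to every vertex of $K_i$. This completes the embedding of $H$ into $G$. ∎
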